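\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\hook}{\mathbin{\lrcorner}}

\title[Topological splitting theorems]{Topological splitting theorems for compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove analogues of the center and splitting theorems of Gromoll--Wolf and Lawson--Yau for compact K\"ahler manifolds which need be neither non-positively curved nor aspherical. If the canonical bundle is globally generated, we show that every derivation of negative degree of the real cohomology algebra comes from a holomorphic vector field, and that in the absence of such fields every tensor decomposition of this algebra splits the universal cover. If the manifold is generically finite over a K\"ahler manifold whose K\"ahler class vanishes on $\pi_2$, we show that its Gottlieb group is, up to finite index, the lattice of the torus $\Aut^0(X)$. In each case the topology forces equality in an inequality between intersection numbers, and Yau's theorem converts this into a pointwise identity.
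\end{abstract}

\maketitle

\section{Introduction}

The Singer--Hopf conjecture predicts that $(-1)^n\chi(X)\ge 0$ for a closed aspherical manifold of dimension $2n$. For K\"ahler manifolds, Arapura and Wang \cite{AW} and Deng and Wang \cite{DW} proved such inequalities for large classes of manifolds which are not aspherical, but only have large fundamental group. This paper starts from the case of equality.

The classical reason for $\chi(X)$ to vanish is a nontrivial center of $\pi_1(X)$. In non-positive curvature, Gromoll--Wolf \cite{GW} and Lawson--Yau \cite{LY} explained this geometrically: the center is generated by parallel vector fields. They also showed that, when there is no center, a product decomposition of $\pi_1(X)$ splits $X$. Conner and Raymond \cite{CR} asked whether the center is induced by a torus action for every closed aspherical manifold, and this is false \cite{CWY}.

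For a space which is not aspherical, the role of the center is played by the \emph{Gottlieb group} $G(X)\subset\pi_1(X)$. It consists of the loops traced by the base point during homotopies from the identity of $X$ to itself. Gottlieb \cite{Go} showed that $G(X)$ is central, that it equals the center if $X$ is aspherical, and that $G(X)\neq 1$ implies $\chi(X)=0$ for a finite complex. It is nontrivial, for instance, when $X$ is homotopy equivalent to a product $S^1\times M$.

\begin{question}\label{question}
Let $X$ be a compact K\"ahler manifold. When is $G(X)$ induced by holomorphic vector fields? When does a topological product decomposition of $X$ imply a holomorphic one?
\end{question}

Ruled surfaces show that some positivity is needed. We prove that rather little is enough. Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n\geq 1$, with universal cover $\tilde X$ and fundamental group $\Gamma$. The first two results use only the real cohomology algebra.

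\begin{thm}\label{thm_product}
Suppose that $K_X$ is globally generated, and that $H^*(X,\R)=A\otimes B$ for graded subalgebras $A,B\ne\R$. Assume that $A$ and $B$ are sub-Hodge structures. This is automatic if $H^0(X,TX)=0$, for example if $X$ is of general type. Then for some K\"ahler metric on $X$ there is a biholomorphic isometry
\[
\tilde X\cong X_1\times X_2,
\]
where the real dimensions of $X_1$ and $X_2$ are the top degrees of $A$ and $B$.
\end{thm}

Circle factors are detected by derivations. A \emph{derivation of degree $-r$} is a linear map $D$ of that degree with $D(xy)=D(x)y+(-1)^{r\deg x}xD(y)$.

\begin{thm}\label{thm_der}
Suppose that $H^0(X,K_X)\neq 0$. There is an injective $\R$-linear map $\iota\mapsto v_\iota$ from the derivations of degree $-1$ of $H^*(X,\R)$ to the meromorphic vector fields on $X$. The field $v_\iota$ is tangent to the fibers of the canonical map, and its poles lie in the fixed divisor of $|K_X|$. If $|K_X|$ has no fixed divisor, the map is an isomorphism onto $H^0(X,TX)$.
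\end{thm}

Blanchard \cite{Bl} proved the following statement for K\"ahler manifolds with $b_1=0$.

\begin{cor}\label{cor_ss}
If the canonical map of $X$ is generically finite, then $H^*(X,\R)$ has no nonzero derivation of negative degree. Consequently, the real Serre spectral sequence of any fibration with fiber $X$ and trivial monodromy on $H^*(X,\R)$ degenerates at $E_2$.
\end{cor}

In the main theorem, the hypothesis on $K_X$ is replaced by one involving the fundamental group. By an \emph{aspherical form} on $X$ we mean a smooth closed semipositive $(1,1)$-form which is positive at some point and becomes exact on $\tilde X$. Such a form exists whenever $X$ has a generically finite holomorphic map to a K\"ahler manifold whose K\"ahler class vanishes on $\pi_2$.

\begin{thm}\label{thm_main}
Suppose that $X$ carries an aspherical form. Then $T=\Aut^0(X)$ is a compact complex torus, the group $G(X)$ embeds in $H_1(X,\R)$, and the orbit map identifies $\pi_1(T)$ with a subgroup of finite index in $G(X)$. In particular,
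\[
G(X)\cong\Z^{2g},\qquad g=\dim H^0(X,TX).
\]
\end{thm}

\begin{cor}\label{cor_main}
In the situation of Theorem \ref{thm_main}, every K\"ahler class contains a metric for which $\tilde X$ splits off a flat factor $\C^g$. If $X$ is projective, then it has a finite \'etale cover of the form $T\times Y$. If $X$ is of general type, then $G(X)=1$.
\end{cor}

\begin{remark}
These results fall short of describing the case of equality in the Singer--Hopf conjecture, since $\chi(X)$ can vanish when $G(X)$ is trivial. We also do not know whether Theorem \ref{thm_main} holds for all manifolds with large fundamental group.
\end{remark}

Among earlier results, Catanese \cite{Ca} characterized complex tori among K\"ahler manifolds by their integral cohomology ring, while Debarre, Jiang and Lahoz \cite{DJL} showed that rational cohomology does not suffice. Voisin \cite{Vo} studied when a tensor decomposition of the cohomology algebra must respect the Hodge structure. Li \cite{Li} related the Gottlieb group to the vanishing of characteristic numbers. On the negative side, Corr\^ea, Koll\'ar, Schreieder and Wang \cite{CKSW} recently showed that strong topological hypotheses may fail to produce even a holomorphic one-form without zeros.

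Here is the idea of the proofs. The cohomological hypothesis factors each holomorphic $n$-form $s$ as a product of holomorphic forms of lower degree. By Yau's theorem, there is a K\"ahler metric with volume form $|s|^2$, at least approximately. The Cauchy--Schwarz inequality in this metric gives an inequality between intersection numbers. This device is due to Popovici \cite{Po}, building on Chiose \cite{Ch}. The new observation is that the structure of the cohomology algebra forces equality. Theorem \ref{thm_product} then follows quickly, and we treat it first as a model.

Theorem \ref{thm_main} needs two more steps. First, $X$ may have no holomorphic $n$-forms. We construct one with values in a flat Hilbert bundle, as a limit of the twisted $L^2$-forms of Gromov \cite{Gr}. Second, this form has zeros, so the vector field obtained from it is at first only meromorphic. We exclude poles tangent to the field by pluripotential theory, and poles transverse to it by a second use of the twisted index theorem.

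\section{Examples}

Every $X$ of maximal Albanese dimension carries an aspherical form, namely the pullback of a flat metric. So does every $X$ with a generically finite map to a Shimura variety of torsion free level, or to a complete K\"ahler manifold of non-positive sectional curvature. The class is closed under products, blow-ups and ramified covers, so its members are usually far from aspherical. In the special case where $X$ is aspherical, Theorem \ref{thm_main} is a statement about the center of $\Gamma$.

Maximal Albanese dimension is equivalent to the nonvanishing of the product map $\Lambda^{2n}H^1\to H^{2n}$. Let $Y$ have maximal Albanese dimension. It follows that \emph{every} compact K\"ahler manifold homotopy equivalent to $(S^1)^{2g}\times Y$ admits a locally free holomorphic action of a complex torus of dimension at least $g$.

The positivity hypotheses cannot be dropped. The Hirzebruch surface $\mathbb F_2$ has the cohomology algebra of $\P^1\times\P^1$, but it does not split. Next, let $L$ be a line bundle of degree $2$ on an elliptic curve $E$. The surface $\P(\mathcal O\oplus L)$ is diffeomorphic to $E\times S^2$, so its Gottlieb group is $\Z^2$. However, only finitely many translations of $E$ lift to it, so all of its holomorphic vector fields are vertical.

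Finally, the poles in Theorem \ref{thm_der} do occur (compare \cite{DJL}). Let $C\to E'$ be a ramified double cover of an elliptic curve. Let $X=(C\times E)/(\Z/2)$, where the group acts on $C$ by the covering involution and on $E$ by a nontrivial translation. Then $H^*(X,\R)$ is an exterior algebra on four generators, while $\dim_\C H^0(X,TX)=1$. This surface has maximal Albanese dimension. Hence the Gottlieb group in Theorem \ref{thm_main} cannot be replaced by the space of derivations.

\section{Volume forms and products}\label{section:product}

We write $dd^c=i\partial\bar\partial$, and we use a dot for intersection numbers. Yau's theorem \cite{Ya} states that every K\"ahler class contains a K\"ahler form $\kappa$ such that $\kappa^n$ is a constant multiple of a given smooth positive volume form.

\begin{proof}[Proof of Theorem \ref{thm_product} when $A$ and $B$ are sub-Hodge structures]
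Both $A$ and $B$ inherit Poincar\'e duality. Their top pieces are real Hodge structures of rank one, so they have types $(p,p)$ and $(q,q)$ with $p+q=n$. Therefore $H^{n,0}(X)=A^{p,0}\otimes B^{q,0}$. Choose bases of holomorphic forms $\phi_j$ of $A^{p,0}$ and $\psi_k$ of $B^{q,0}$, and put
\[
S_A=i^{p^2}\sum_j\phi_j\wedge\bar\phi_j,\qquad S_B=i^{q^2}\sum_k\psi_k\wedge\bar\psi_k .
\]
The forms $\phi_j\wedge\psi_k$ have no common zero, so $S_A\wedge S_B$ is a positive volume form.

The component in $A^1\otimes B^1$ of a K\"ahler class is represented by a form $i\sum(\theta_l\wedge\bar\theta'_l+\theta'_l\wedge\bar\theta_l)$, with $\theta_l\in A^{1,0}$ and $\theta_l'\in B^{1,0}$. We cancel it by adding the semipositive form $i\sum(\theta_l-\theta'_l)\wedge\overline{(\theta_l-\theta'_l)}$. This gives a K\"ahler class $\omega=\omega_A+\omega_B$ with $\omega_A\in A$ and $\omega_B\in B$.

By Yau's theorem, we can choose $\kappa$ in this class so that $S_A\wedge S_B=c\,dV$, where $dV=\kappa^n/n!$ and $c>0$ is constant. Let $V=\int dV$, $|\phi|^2=\sum|\phi_j|^2$ and $|\psi|^2=\sum|\psi_k|^2$. The wedge product $\Omega^p\otimes\Omega^q\to K_X$ identifies $\Omega^q$ isometrically with $\operatorname{Hom}(\Omega^p,K_X)$. Thus at every point
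\[
c=\sum_{j,k}|\phi_j\wedge\psi_k|^2\le|\phi|^2|\psi|^2,
\]
and hence
\begin{equation}\label{eq_CS}
\int|\phi|^2dV\int|\psi|^2dV\ge\Big(\int|\phi||\psi|\,dV\Big)^2\ge cV^2 .
\end{equation}
On the other hand, $[S_A]$ and $\omega_A^p$ lie in the same line $A^{2p}$, and similarly for $B$. So the left side equals
\[
\frac{S_A\cdot\omega_B^q}{q!}\;\frac{S_B\cdot\omega_A^p}{p!}=(S_A\cdot S_B)\,\frac{\omega_A^p\cdot\omega_B^q}{p!\,q!}=cV^2.
\]
Equality therefore holds throughout \eqref{eq_CS}. It follows that $|\phi|$ and $|\psi|$ are constant, and that $|\phi_j\wedge\psi_k|=|\phi_j||\psi_k|$ for all $j,k$.

The last identity says that the $\phi_j$ span a line subbundle $L\subset\Omega^p$, whose orthogonal complement is the kernel of the wedge product with any nonvanishing $\psi_k$. Both $L$ and $L^\perp$ are thus holomorphic, so $L$ is parallel. Since $|\phi|$ is constant, $S_A$ is parallel.

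Let $x\in A^k$ with $k\le p$. If $\omega_A^{p-k}x=0$, then $\omega^{n-k}x=0$, and so $x=0$. By duality, $(A,\omega_A)$ satisfies the hard Lefschetz theorem, and so does $(B,\omega_B)$. By uniqueness of $\mathfrak{sl}_2$-triples, the dual Lefschetz operator on cohomology is $\Lambda=\Lambda_A\otimes 1+1\otimes\Lambda_B$. Hence the parallel form $\Lambda^{p-1}S_A$ represents a nonzero multiple of $\omega_A$.

We can now write $\kappa=\kappa_A+\kappa_B$, with parallel $(1,1)$-forms representing $\omega_A$ and $\omega_B$. An exact parallel form is zero, so $\kappa_A^{p+1}=\kappa_B^{q+1}=0$. The kernels of $\kappa_B$ and $\kappa_A$ thus have ranks at least $p$ and $q$. They are parallel and orthogonal to each other, so they split $TX$. De Rham's decomposition theorem finishes the proof.
\end{proof}

\section{Derivations and the Gottlieb group}

We extend real derivations $\C$-linearly, and we identify holomorphic forms with their classes. The first lemma is Blanchard's argument \cite{Bl}; see also \cite{LO}.

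\begin{lemma}\label{lemma_der}
Let $\iota$ be a derivation of degree $-1$ of $H^*(X,\R)$. Let $\omega$ be a closed semipositive $(1,1)$-form which is positive at some point.
\begin{enumerate}
\item We have $\iota\omega\ne0$ if and only if $\iota$ is nonzero on $H^1$.
\item In that case there are a holomorphic one-form $\theta$ and a number $\lambda>0$, depending continuously on $[\omega]$, such that with $\beta=i\theta\wedge\bar\theta$,
\[
\iota\theta=1,\qquad \iota\omega=i\lambda(\bar\theta-\theta)=\lambda\,\iota\beta,\qquad \lambda=\frac{\omega^n}{n\,\beta\cdot\omega^{n-1}}.
\]
\item A derivation of any negative degree which vanishes on $H^1$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in H^1$, applying $\iota$ to $x\,\omega^n=0$ gives
\begin{equation}\label{eq_bl}
\iota(x)\,\omega^n=n\,x\,\iota(\omega)\,\omega^{n-1}.
\end{equation}
So $\iota\omega=0$ implies that $\iota$ vanishes on $H^1$. If $\iota\omega\neq0$, write $\iota\omega=\xi+\bar\xi$ with $\xi$ holomorphic. Taking $x=\bar\xi$ gives $\iota\bar\xi=i\lambda$, where
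\[
\lambda=n\int i\xi\wedge\bar\xi\wedge\omega^{n-1}\Big/\int\omega^n>0 .
\]
Then $\theta=i\xi/\lambda$ has the properties in (2), and (1) follows.

For (3), let $D$ be the derivation and take $\omega$ K\"ahler. Then $D\omega=0$. This follows from (1) in degree $-1$ and from $D(\omega^{n+1})=0$ in degree $-2$, and it is trivial in lower degrees. If $x$ is primitive of degree $k$, then $\omega^{n-k+1}Dx=0$ and $\deg Dx<k$. So $Dx=0$ by the hard Lefschetz theorem.
\end{proof}

We will need coefficients in a unitary representation $\rho$ of $\Gamma$ on a separable Hilbert space $U$, as in \cite{Mo}. A $U$-valued form on $X$ is a smooth $U$-valued form $\phi$ on $\tilde X$ with $g^*\phi=\rho(g)\phi$ for all $g\in\Gamma$. We write $\phi_k$ for its components in an orthonormal basis, and $\{\phi,\psi\}=\sum_k\phi_k\wedge\bar\psi_k$.

The K\"ahler identities and interior elliptic estimates hold for each component, and hence for $\phi$. Consequently, the $L^2$-forms on $X$ are the orthogonal sum of the smooth harmonic forms and the closures of the images of $d$ and $d^*$. Harmonic projection preserves types, and the harmonic $(p,0)$-forms are the holomorphic ones.

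We write $\phi\equiv0$ if $\phi$ is an $L^2$-limit of exact forms. A closed form is congruent to its harmonic projection. If $\phi\equiv0$, then its product with a closed scalar form is also $\equiv 0$, and $\int\{\phi,\psi\}=0$ for every closed $\psi$ of complementary degree.

\begin{defn}
Let $\iota$ be a derivation of degree $-1$. A \emph{pair for $\iota$} consists of a nonzero holomorphic $n$-form $s$ and a harmonic $(n-1)$-form $\sigma$, both with values in some $U$, such that
\begin{equation}\label{eq_pair}
\iota[\psi]\wedge s+(-1)^{k}\psi\wedge\sigma\equiv0
\end{equation}
for every closed scalar $k$-form $\psi$ with $\psi\wedge s=0$.
\end{defn}

Let $a\in G(X)$. Choose a smooth map $F:\R/\Z\times X\to X$ with $F_0=\mathrm{id}$ which traces $a$. It lifts to $\Gamma$-equivariant maps $\tilde F_\tau:\tilde X\to\tilde X$ with $\tilde F_0=\mathrm{id}$ and $\tilde F_{\tau+1}=a\tilde F_\tau$. The operator
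\[
\iota_a\phi=\int_0^1(\partial_\tau\hook\tilde F^*\phi)\,d\tau
\]
acts on $U$-valued forms and satisfies
\begin{equation}\label{eq_homotopy}
d\iota_a+\iota_ad=\rho(a)-1 .
\end{equation}

\begin{lemma}\label{lemma_gott}
The operator $\iota_a$ induces a derivation of degree $-1$ of $H^*(X,\R)$, which is evaluation at $a$ on $H^1$. Every harmonic $U$-valued form takes its values in the subspace $U^a$ fixed by $\rho(a)$. If $H^0(X,K_X\otimes U)\ne0$ for some $U$, then there is a pair for $\iota_a$.
\end{lemma}

\begin{proof}
If $\phi$ is harmonic, then $(\rho(a)-1)\phi$ is harmonic, and it is exact by \eqref{eq_homotopy}. So it is zero. Since $a$ is central, $U^a$ is a subrepresentation, and we may assume that $\rho(a)=1$.

Then $F^*\phi$ is a form on $\R/\Z\times X$ with coefficients pulled back from $X$. If $\phi$ is closed, $F^*\phi$ is cohomologous to its average under rotation of the circle, and each $F_\tau^*\phi$ is cohomologous to $\phi$. Therefore
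\[
F^*\phi=\phi+d\tau\wedge\iota_a\phi+(\text{an exact form}).
\]
Multiply this by the same formula for a closed scalar $k$-form $\psi$, and integrate over the circle. We find that
\[
\iota_a(\psi\wedge\phi)-\iota_a\psi\wedge\phi-(-1)^k\psi\wedge\iota_a\phi
\]
is exact. For $U=\C$ this is the derivation property. For $\phi=s$ it gives \eqref{eq_pair}, with $\sigma$ the harmonic projection of $\iota_as$.
\end{proof}

\section{The twisted index theorem}

For a closed real $(1,1)$-form $\zeta$ on $X$, put
\begin{equation}\label{eq_P}
P_\zeta(t)=\int_X\td(X)\,e^{c_1(K_X)+t\zeta}=\frac{\zeta^n}{n!}\,t^n+\frac{c_1(K_X)\cdot\zeta^{n-1}}{2(n-1)!}\,t^{n-1}+\cdots .
\end{equation}
We use Gromov's version of Atiyah's $L^2$-index theorem for projective actions.

\begin{thm}[{\cite[Section 2.3]{Gr}}]\label{thm_index}
Let $M\to X$ be a Galois cover. Let $L$ be a Hermitian line bundle on $M$, with a unitary connection whose Chern form is the pullback of $t\zeta$. Suppose that each deck transformation lifts to an automorphism of $L$ preserving the metric and the connection. If $P_\zeta(t)\ne0$, then for some $q$ there is a nonzero $\bar\partial$-harmonic $L$-valued $(n,q)$-form on $M$ which is square integrable.
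\end{thm}

Letting $t$ tend to zero, we obtain forms with flat coefficients.

\begin{prop}\label{prop_limit}
Let $N\subset\Gamma$ be a central subgroup with a unitary character $\chi$. Suppose that $\zeta=d\alpha$ on $\tilde X$ and that $g^*\alpha-\alpha=df_g$ for all $g\in\Gamma$, where $\alpha$ and the $f_g$ are real and $N$-invariant. If the polynomial $P_\zeta$ is nonzero, then there is a nonzero harmonic $(n,q)$-form with values in a unitary representation on which $N$ acts through $\chi$. If $\zeta$ is an aspherical form, we can take $q=0$.
\end{prop}

\begin{proof}
Let $L_t$ be the line bundle on $M=\tilde X/N$ whose sections are the functions $u$ on $\tilde X$ with $b^*u=\chi(b)u$ for $b\in N$. Give it the connection $d-2\pi it\alpha$. The maps $u\mapsto e^{-2\pi itf_g}g^*u$ provide the lifts required by Theorem \ref{thm_index}. So there are positive numbers $t_j\to0$ and harmonic $L_{t_j}$-valued $(n,q)$-forms $u_j$ of $L^2$-norm one, with $q$ independent of $j$.

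Suppose that $\zeta$ is an aspherical form and $q>0$. The Bochner--Kodaira inequality on the complete manifold $M$ then shows that $u_j$ vanishes where $\zeta>0$. By unique continuation $u_j=0$, which is absurd. So $q=0$ in this case.

Let $R$ be a set of representatives of $\Gamma/N$, and consider the $\ell^2(R)$-valued forms on $\tilde X$ given by
\[
\Phi_j=\big(e^{-2\pi it_jf_g}g^*u_j\big)_{g\in R}.
\]
The function $|\Phi_j|^2$ descends to $X$ and has integral one. Every component solves the same elliptic equation, whose coefficients converge locally smoothly to those of $\bar\partial+\bar\partial^*$. Summing the squares of the interior Sobolev estimates over $R$, we see that all derivatives of the $\Phi_j$ are locally uniformly bounded.

Let $h\in\Gamma$ and $g\in R$, and write $gh=bg'$ with $b\in N$ and $g'\in R$. The function $f_g\circ h-f_{g'}+f_h$ is constant. Hence
\[
h^*\Phi_j=e^{2\pi it_jf_h}\rho_j(h)\Phi_j,
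\]
where $\rho_j(h)$ is a unitary operator which permutes the coordinates up to phases. Also $b^*\Phi_j=\chi(b)\Phi_j$ for $b\in N$.

Let $\Phi$ be the pointwise limit of the $\Phi_j$ in a Hilbert space ultrapower of $\ell^2(R)$. By the uniform bounds and Taylor's formula, $\Phi$ is smooth, $\int_X|\Phi|^2=1$, and $(\bar\partial+\bar\partial^*)\Phi=0$. Moreover $h^*\Phi=\rho(h)\Phi$ for unitary operators $\rho(h)$. Let $U$ be the closed span of the values of the coefficients of $\Phi$. It is separable, and it is preserved by the $\rho(h)$. The last equation determines $\rho(h)$ on $U$. So $\rho$ is a representation on $U$, and $N$ acts through $\chi$.
\end{proof}

\begin{cor}\label{cor_vanish}
Let $1\ne a\in G(X)$. If $\zeta$ is exact on $\tilde X$ and $\iota_a[\zeta]=0$, then $P_\zeta=0$.
\end{cor}

\begin{proof}
Let $N=\langle a\rangle$ and $M=\tilde X/N$. The kernel of $H^2(M,\R)\to H^2(\tilde X,\R)$ is $H^2(N,\R)=0$. So $\zeta=d\alpha$ on $M$.

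For $x\in\tilde X$, the path $\tau\mapsto\tilde F_\tau(x)$ gives a loop $c_x$ generating $\pi_1(M)$, and $gc_x=c_{gx}$. Apply Stokes' theorem to the cylinder swept out by these loops along a path from $x$ to $gx$. It gives
\[
\int_{c_x}(g^*\alpha-\alpha)=\pm\langle\iota_a[\zeta],g\rangle=0 .
\]
Thus the closed form $g^*\alpha-\alpha$ is exact on $M$. If $P_\zeta\ne0$, we apply Proposition \ref{prop_limit} with $\chi(a)\ne1$. This produces a nonzero harmonic form although $U^a=0$, contrary to Lemma \ref{lemma_gott}.
\end{proof}

\section{Intersection numbers and vector fields}

This section is devoted to the following statement, on which Theorems \ref{thm_der} and \ref{thm_main} both rest.

\begin{prop}\label{prop_key}
Let $\iota$ be a nonzero derivation of degree $-1$, and let $(s,\sigma)$ be a pair for $\iota$. Let $\eta$ be the $(n-1,0)$-part of $\sigma$, and put
\[
S=i^{(n-1)^2}\{\eta,\eta\},\qquad \nu=i^{n^2}\{s,s\},\qquad m=\int_X\nu .
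\]
\begin{enumerate}
\item There is a meromorphic vector field $v$, holomorphic where $s\neq 0$, such that $\eta=v\hook s$. It satisfies $\theta'(v)=\iota\theta'$ for every holomorphic one-form $\theta'$.
\item Let $\omega$ be a K\"ahler form, with $\lambda$ and $\beta$ as in Lemma \ref{lemma_der}. For every $\zeta\in H^{1,1}(X,\R)$,
\[
(\zeta\cdot S)(\beta\cdot\omega^{n-1})=m\;\zeta\cdot(\omega-\lambda\beta)^{n-1}.
\]
\item If $c_1(K_X)\cdot S=0$, then $v$ is holomorphic.
\end{enumerate}
\end{prop}

Fix a K\"ahler form $\omega$, and let $\theta,\lambda,\beta$ be given by Lemma \ref{lemma_der}. The form $\eta$ is holomorphic and closed, so $S$ is closed and semipositive. We first record what the topology says about it.

\begin{lemma}\label{lemma_equal}
For every holomorphic one-form $\theta'$ we have $\theta'\wedge\eta=(\iota\theta')s$. In particular, $s=\theta\wedge\eta$ and $\nu=\beta\wedge S$. Moreover,
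\begin{equation}\label{eq_equal}
\omega\cdot S=\lambda m .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq_pair}, the form $(\iota\theta')s-\theta'\wedge\sigma$ has zero harmonic projection. So does its $(n,0)$-part $(\iota\theta')s-\theta'\wedge\eta$. This part is holomorphic, and hence it vanishes.

Next, \eqref{eq_pair} for $\psi=\omega$ reads $i\lambda\bar\theta\wedge s+\omega\wedge\sigma\equiv0$. The $(n,1)$-part of the left side is $(\omega-\lambda\beta)\wedge\eta$. No other type pairs nontrivially with $\eta$. Pairing with this closed form gives $(\omega-\lambda\beta)\cdot S=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_key}]
Locally, write $\eta_k=w_k\hook\Omega$, where $\Omega$ is a holomorphic volume form and the $w_k$ are holomorphic vector fields. Then $s_k=\theta(w_k)\Omega$. For any K\"ahler form $\kappa$,
\[
\kappa\wedge S=\sum_k|w_k|_\kappa^2\;i^{n^2}\Omega\wedge\bar\Omega,\qquad \nu=\sum_k|\theta(w_k)|^2\;i^{n^2}\Omega\wedge\bar\Omega .
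\]
The set $X^\circ=\{s\ne0\}$ is the complement of a proper analytic subset. On it we define
\[
v=\frac{\sum_k\overline{\theta(w_k)}\,w_k}{\sum_k|\theta(w_k)|^2},\qquad w_k'=w_k-\theta(w_k)v .
\]
The smooth vector field $v$ does not depend on the choices. It satisfies $\theta(v)=1$ and $\sum\overline{\theta(w_k)}w_k'=0$. Let $S'$ be the semipositive form built from the $w'_k$ in the same way as $S$ is built from the $w_k$. Then $\kappa\wedge S=\kappa\wedge S'+|v|^2_\kappa\,\nu$.

Put $r=|\theta|_\kappa$, so that $r^2\kappa^n=n\beta\wedge\kappa^{n-1}$. For any constant $l$, we have on $X^\circ$
\begin{equation}\label{eq_squares}
\kappa\wedge S=\kappa\wedge S'+(|v|_\kappa^2-r^{-2})\nu+(r^{-1}-lr)^2\nu+(2l-l^2r^2)\nu .
\end{equation}
The first three terms on the right are non-negative. For the second, this is because $1=\theta(v)\le r|v|_\kappa$.

\smallskip
\emph{Proof of (2).} Let $\mu$ be any K\"ahler class, and put $l=\mu^n/(n\beta\cdot\mu^{n-1})$. For $0<\epsilon<1$, Yau's theorem gives a K\"ahler form $\kappa_\epsilon\in\mu$ with
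\[
\kappa_\epsilon^n=C_\epsilon(\nu+\epsilon\,\omega^n),\qquad C_\epsilon=\mu^n\Big/\Big(m+\epsilon\int\omega^n\Big).
\]
For $\kappa=\kappa_\epsilon$ we get
\[
\int r^2\nu\le C_\epsilon^{-1}\int r^2\kappa_\epsilon^n=l^{-1}\Big(m+\epsilon\int\omega^n\Big).
\]
So the last term of \eqref{eq_squares} has integral at least $lm-l\epsilon\int\omega^n$. Letting $\epsilon\to0$ gives $\mu\cdot S\ge lm$, that is,
\begin{equation}\label{eq_pop}
n(\mu\cdot S)(\beta\cdot\mu^{n-1})-m\,\mu^n\ge0 .
\end{equation}
This is Popovici's inequality. By \eqref{eq_equal}, it is an equality at $\mu=[\omega]$. Since the K\"ahler cone is open, the derivative of the left side in the direction $\zeta$ vanishes there:
\[
(\zeta\cdot S)(\beta\cdot\omega^{n-1})=m\;\zeta\cdot\big(\omega^{n-1}-(n-1)\lambda\,\beta\,\omega^{n-2}\big).
\]
As $\beta^2=0$, this is (2).

\smallskip
\emph{Proof of (1).} From now on take $\mu=[\omega]$, so that $l=\lambda$. By \eqref{eq_equal}, each of the three non-negative terms in \eqref{eq_squares} has integral $O(\epsilon)$. Along some sequence $\epsilon\to0$, we therefore have $\kappa_\epsilon\wedge S'\to0$ almost everywhere.

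The trace of $\kappa_\epsilon$ with respect to $\omega$ has constant integral. By Fatou's lemma, its lower limit along this sequence is finite almost everywhere. The determinant of $\kappa_\epsilon$ is bounded below at each point of $X^\circ$. So at almost every point, the least eigenvalue of $\kappa_\epsilon$ stays bounded away from zero along a subsequence. This forces $S'=0$ almost everywhere, and hence on all of $X^\circ$.

Thus $w_k=\theta(w_k)v$ for all $k$, which means that $\eta=v\hook s$. The formula $v=w_k/\theta(w_k)$ shows that $v$ is holomorphic on $X^\circ$ and meromorphic on $X$. Lemma \ref{lemma_equal} gives $\theta'(v)s=\theta'\wedge\eta=(\iota\theta')s$.

\smallskip
\emph{Proof of (3).} We have $\int r^{-2}\nu\le\omega\cdot S$ and $|r^{-2}-\lambda|=r^{-1}|r^{-1}-\lambda r|$. By the Cauchy--Schwarz inequality, $(r^{-2}-\lambda)\nu\to0$ in $L^1$. Together with the estimates on the first two terms of \eqref{eq_squares}, this shows that $(\kappa_\epsilon-\lambda\beta)\wedge S\to0$ in $L^1$.

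Write $\kappa_\epsilon=\omega+dd^cu_\epsilon$ with $\sup u_\epsilon=0$. The densities $\kappa_\epsilon^n/\omega^n$ are uniformly bounded, so the $u_\epsilon$ are uniformly bounded \cite{Ya,Ko}. A subsequence converges in $L^1$ to a bounded $\omega$-plurisubharmonic function $u$, and
\begin{equation}\label{eq_limit}
(\omega+dd^cu-\lambda\beta)\wedge S=0 .
\end{equation}

Suppose that $v$ has a pole along a prime divisor $D$. Near a general point of $D$, write $v=w/f$, where $w$ is a holomorphic vector field without zeros and $f$ is a holomorphic function vanishing exactly on $D$. Then $\theta(w)=f$. Choose coordinates $(z,y_1,\dots,y_{n-1})$ on a polydisc so that $w=\partial_z$.

Since $\eta=v\hook s$, we have $\eta_k=g_k\,dy$, where $dy=dy_1\wedge\dots\wedge dy_{n-1}$ and $g_k$ is holomorphic. The $g_k$ do not depend on $z$, because $\eta$ is closed. Hence
\begin{equation}\label{eq_local}
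S=\Big(\sum_k|g_k(y)|^2\Big)\,i^{(n-1)^2}dy\wedge d\bar y,\qquad s_k=fg_k\,dz\wedge dy,
\end{equation}
and $\sum|g_k(y)|^2>0$ for almost all $y$. There are two cases.

Assume first that $w$ is transverse to $D$ at a general point. Then $\int_DS>0$ by \eqref{eq_local}. The local plurisubharmonic functions $\log\sum|s_k/\Omega|^2$ define a closed positive current
\[
\Theta=\frac1{2\pi}dd^c\log\sum_k|s_k/\Omega|^2
\]
in the class $c_1(K_X)$. All the $s_k$ vanish on $D$, so $\Theta\ge[D]$. Therefore $c_1(K_X)\cdot S\ge\int_DS>0$, contrary to the hypothesis.

Assume next that $w$ is tangent to $D$. Then $n\ge2$, and we may take $D=\{y_1=0\}$. Let $\varphi$ be a bounded local plurisubharmonic potential of $\omega+dd^cu$. By \eqref{eq_limit} and \eqref{eq_local}, the equation
\[
\varphi_{z\bar z}=\lambda|f|^2
\]
holds on almost every line $y=\text{const}$. It therefore holds in the sense of distributions on the polydisc.

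The standard regularizations $\varphi_\delta$ decrease to $\varphi$. Since $f$ vanishes on $D$, the functions $(\varphi_\delta)_{z\bar z}$ tend to zero locally uniformly on $D$. The determinant of a semipositive Hermitian matrix is at most the product of a diagonal entry and the complementary minor. So on $D$,
\[
(dd^c\varphi_\delta)^{n-1}\le(n-1)\,(\varphi_\delta)_{z\bar z}\;i\,dz\wedge d\bar z\wedge(dd^c\varphi_\delta)^{n-2}.
\]
By the Chern--Levine--Nirenberg inequality, the mass of the right side tends to zero locally. By the monotone convergence theorem of Bedford and Taylor \cite{BT}, the measure $(\omega+dd^cu)^{n-1}$ vanishes on $D$ outside a proper analytic subset.

Now pull back to a resolution of $D$. Because $u$ is bounded, this measure puts no mass on proper analytic subsets, and its total mass is $\omega^{n-1}\cdot D>0$. This is again a contradiction. Hence $v$ has no polar divisor, and so it is holomorphic.
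\end{proof}

\section{Proof of the remaining theorems}

We need one standard fact. By Fujiki \cite{Fu} and Lieberman \cite{Lie}, the natural homomorphism $\Aut^0(X)\to\Alb(X)$ has a subtorus as its image, and its kernel is finite unless $X$ is uniruled. If $H^0(X,K_X\otimes U)\ne0$ for some unitary $U$, the current $\Theta$ above shows that $K_X$ is pseudoeffective, so $X$ is not uniruled. Then $T=\Aut^0(X)$ is a compact complex torus, and the map
\begin{equation}\label{eq_alb}
\operatorname{Lie}T=H^0(X,TX)\longrightarrow H^0(X,\Omega^1)^*=H_1(X,\R)
\end{equation}
is injective.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\gamma$ be an aspherical form. Since $\gamma^n>0$, the polynomial $P_\gamma$ is nonzero. Proposition \ref{prop_limit} with $N=1$ gives a unitary representation $U$ with $H^0(X,K_X\otimes U)\ne0$. So $T$ is a torus.

Let $1\ne a\in G(X)$. By Corollary \ref{cor_vanish}, $\iota_a[\gamma]\ne0$. By Lemma \ref{lemma_der}, $\iota_a$ is nonzero on $H^1$. This proves that $G(X)$ embeds in $H_1(X,\R)$.

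Let $\lambda$ and $\beta$ be attached to $\gamma$ by Lemma \ref{lemma_der}. The form $\gamma'=\gamma-\lambda\beta$ is exact on $\tilde X$, and $\iota_a[\gamma']=0$. Applying Corollary \ref{cor_vanish} again gives $P_{\gamma'}=0$. In particular, by \eqref{eq_P},
\[
c_1(K_X)\cdot(\gamma')^{n-1}=0 .
\]

By Lemma \ref{lemma_gott}, there is a pair for $\iota_a$. Let $S$, $m$ and $v$ be as in Proposition \ref{prop_key}; they do not depend on the K\"ahler form chosen in part (2). Apply that part to $\zeta=c_1(K_X)$ and the K\"ahler forms $\gamma+\epsilon\omega$, and let $\epsilon\to0$. We obtain
\[
(c_1(K_X)\cdot S)(\beta\cdot\gamma^{n-1})=m\;c_1(K_X)\cdot(\gamma')^{n-1}=0 .
\]
Since $\beta\cdot\gamma^{n-1}>0$, part (3) shows that $v$ is holomorphic. By part (1), $\theta'(v)=\int_a\theta'$ for all holomorphic one-forms $\theta'$. So the class of $a$ lies in the image of \eqref{eq_alb}.

Thus $G(X)$ is a discrete subgroup of the vector space $\operatorname{Lie}T$. A loop in $T$ is a homotopy from the identity of $X$ to itself, so $G(X)$ contains the lattice $\pi_1(T)$. The index is therefore finite.
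\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
Average a K\"ahler form over $T$. If $V$ is a real vector field generated by $T$, then both $V$ and $JV$ preserve the averaged form. So $V$ is a Killing field whose dual one-form is closed, and hence it is parallel. De Rham's theorem gives the factor $\C^g$.

If $X$ is projective, Poincar\'e reducibility gives a quotient $T'$ of $\Alb(X)$ such that $T\to T'$ is an isogeny. The map $X\to T'$ is $T$-equivariant, and hence a submersion. If $Y$ is a component of a fiber, the action map $T\times Y\to X$ is finite and \'etale. The last assertion holds because a manifold of general type has no nonzero holomorphic vector fields.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_der}]
Let $s=(s_1,\dots,s_d)$ be a basis of $H^0(X,K_X)$, viewed as a form with values in the trivial representation $\C^d$. Let $\sigma$ be the harmonic representative of $\iota[s]$. Then $(s,\sigma)$ is a pair for $\iota$. For $\iota\ne0$, Proposition \ref{prop_key} gives a meromorphic vector field $v_\iota$ with $\eta=v_\iota\hook s$, and we set $v_0=0$.

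This equation shows that $v_\iota$ is linear in $\iota$. Since $\theta'(v_\iota)=\iota\theta'$, the map is injective by Lemma \ref{lemma_der}(3). The field is holomorphic where $s\ne0$, so its poles lie in the fixed divisor of $|K_X|$. If $h=s_k/s_1$, then $\eta_k=h\eta_1$, and both forms are closed. Thus $v_\iota(h)s_1=dh\wedge\eta_1=0$, so $v_\iota$ is tangent to the fibers of the canonical map.

Suppose that there is no fixed divisor, so that every $v_\iota$ is holomorphic. Let $v\in H^0(X,TX)$. Contraction with $v+\bar v$ on $T$-invariant forms defines a derivation $\iota$ of $H^*(X,\R)$ with $\iota\theta'=\theta'(v)$. The injectivity of \eqref{eq_alb} gives $v=v_\iota$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_ss}]
There are no nonzero derivations of degree $-1$ by Theorem \ref{thm_der}, and none of lower degree by Lemma \ref{lemma_der}(3). If the spectral sequence had a first nonzero differential $d_r$ with $r\geq 2$, its restriction to $H^*(X,\R)$ would be nonzero by multiplicativity. Evaluating on a suitable homology class of the base would give a nonzero derivation of degree $1-r$.
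\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm_product}]
Suppose that $H^0(X,TX)=0$. By Theorem \ref{thm_der} and Lemma \ref{lemma_der}(3), $H^*(X,\R)$ has no nonzero derivation of negative degree.

Let $W$ be the real derivation of degree zero which acts by $i(p-q)$ on $H^{p,q}$. Choose a homogeneous basis $b_0=1,b_1,\dots$ of $B$. For $x\in A$, write $W(x)=\sum_jb_jD_j(x)$ with $D_j(x)\in A$. Each $D_j$ is a derivation of $A$ of degree $-\deg b_j$, and it extends to the derivation $D_j\otimes1$ of $A\otimes B$. So $D_j=0$ for $j>0$, which means that $W(A)\subset A$. In the same way $W(B)\subset B$. Hence $A$ and $B$ are sub-Hodge structures, and Section \ref{section:product} applies.
\end{proof}

\end{document}
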